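\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\Alg}{\text{-}\mathbf{Alg}}
\newcommand{\Qn}{\mathcal{Q}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\nerve}{\mathcal{N}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the Segal condition for\\
nerves of Penon weak $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penon's definition of weak $n$-category is algebraic, whereas that of
Tamsamani and Simpson is not. Cottrell connected the two by a nerve functor,
and showed that the nerve of a Penon weak $2$-category is a Tamsamani--Simpson
weak $2$-category. We give a short proof of this theorem. We show that an
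element of the nerve amounts to a grid of $2$-cells together with a list of
invertible $2$-cells subject to no equations. Each Segal map either forgets
this list or divides the grid into strips, so the Segal condition can be read
off. The proof works directly from Penon's definition, and needs no coherence
theorem and no colimits of algebras.
\end{abstract}

\section*{Introduction}

A definition of weak $n$-category may supply composites as part of the
structure, or it may ask only that suitable composites can be found. Penon's
definition \cite{Pen99} is of the first, algebraic, kind: a weak $n$-category
is an algebra for a monad $P$. The definition of Tamsamani \cite{Tam99}, as
modified by Simpson \cite{Sim97}, is of the second kind: a weak $n$-category
is a multisimplicial set satisfying the Segal condition. Cottrell
\cite{Cot14,Cot19} constructed a nerve functor from $P$-algebras to
multisimplicial sets, and proved that for $n=2$ every nerve satisfies the
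Segal condition \cite[Theorem~5.3.8]{Cot14}. Our aim is to give a simpler
proof of this result, for the same nerve and in the same generality.

The nerve of an algebra $A$ consists of the maps $I(j,k)\to A$, for certain
algebras $I(j,k)$. These algebras are not free, so the difficulty lies in
describing the maps out of them. Cottrell treats the parts of the Segal
condition separately. He expresses the $I(j,k)$ as colimits in two ways, and
verifies each universal property by listing cells and sorting the contraction
cells into types. A second approach would go through bicategories. Leinster
\cite{Lei02} compared Penon weak $2$-categories with bicategories, and Lack and
Paoli \cite{LP08} proved the Segal condition for the $2$-nerve of a bicategory.
That approach relies on coherence for bicategories, and one would still have
to identify the two nerves.

We use instead a single observation: $I(j,k)$ is obtained from a free algebra
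by adjoining isomorphic copies of some of its $1$-cells. Every map out of
$I(j,k)$ is therefore a conjugate of a map that factors through the free
algebra, and the conjugating isomorphisms may be chosen independently, one for
each adjoined $1$-cell. All parts of the Segal condition follow from this
together.

The ingredients have precedents. Conjugation is a form of transport of
structure, familiar from two-dimensional monad theory \cite{BKP89} and stated
for homomorphisms of bicategories and invertible icons in
\cite[Section~4]{LP08}. Adjoining an isomorphic copy of a $1$-cell is one of
the basic trivial cofibrations in Lack's model structure for bicategories
\cite{Lac04}. Our retraction onto the free algebra replaces each adjoined
$1$-cell by a bracketed composite, as Cottrell does in proving surjectivity on
objects \cite[Proposition~5.3.3]{Cot14}. What we contribute is the description
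of the nerve in Proposition~\ref{prop:labels}, and its derivation directly from
Penon's definition.

The paper is arranged as follows. Sections~\ref{sect:Penon} and
\ref{sect:nerve} recall the two definitions and the nerve, and prove the
elementary facts about them that we need. The new argument occupies
Section~\ref{sect:Segal}. Section~\ref{sect:further} comments on higher
dimensions.

\subsection*{Notation and terminology}

All globular sets are $2$-dimensional, with source and target maps $s$ and $t$.
We write $\circ$ for composition of $1$-cells, and $*$ and $\cdot$ for
horizontal and vertical composition of $2$-cells. Two cells are
\emph{parallel} if they have the same source and the same target; any two
$0$-cells are parallel.

We write $TX$ for the free strict $2$-category on a globular set $X$. Its
$0$-cells are those of $X$, and its $1$-cells are the paths in $X$. The
hom-category $TX(x,y)$ is the coproduct, over all sequences
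$x=x_0,\dots,x_m=y$ of $0$-cells, of the product of the free categories on the
graphs $X(x_{i-1},x_i)$; see \cite[Appendix~F]{Lei04}.

\section{Penon weak $2$-categories}\label{sect:Penon}

In this section we recall Penon's definition, in the non-reflexive form of
\cite{Bat02,CM10} that Cottrell uses. The material is known, and the proofs
are included to keep the paper self-contained.

\begin{defn}
A \emph{magma} is a globular set with compositions $\circ$, $*$ and $\cdot$,
which have the usual sources and targets but satisfy no other axioms. A
\emph{stretching} is a composition-preserving map $\phi\colon M\to S$ from a
magma to a strict $2$-category, such that:
\begin{itemize}
\item for any parallel $0$-cells or $1$-cells $a,b$ with $\phi(a)=\phi(b)$,
there is a specified \emph{contraction cell} $[a,b]\colon a\to b$, one
dimension higher, whose image under $\phi$ is an identity;
\item $\phi$ is \emph{tame}: parallel $2$-cells with the same image are equal.
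\end{itemize}
We put $1_a=[a,a]$. A map of stretchings is a commuting square made of a strict
$2$-functor and a map of magmas preserving contraction cells. We write $\Qn$
for the resulting category.
\end{defn}

Let $\Rn$ be the category whose objects are globular maps $\theta\colon R\to S$
into strict $2$-categories, and whose maps are commuting squares made of a
globular map and a strict $2$-functor.

\begin{lemma}\label{lem:free}
The forgetful functor $\Qn\to\Rn$ has a left adjoint $J$. If
$\theta\colon R\to S$ is injective on $0$-cells, then $J\theta$ is a stretching
$M\to S$ in which
\begin{itemize}
\item the $0$-cells are those of $R$;
\item the $1$-cells are the formal bracketed composites of $1$-cells of $R$
and identities $1_x$;
\item every $2$-cell is a composite of $2$-cells of $R$ and contraction cells.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be any object of $\Rn$, and put $M_0=R_0$. For $m=1$ and then
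$m=2$, take all formal bracketed composites of $m$-cells of $R$ and symbols
$[a,b]$, where $a,b\in M_{m-1}$ are parallel and have the same image in $S$.
Map these to $S$ by sending the symbols to identities and evaluating. Finally,
identify parallel $2$-cells that have the same image. This identification
respects both compositions, so we obtain a stretching.

Now take a map in $\Rn$ from $\theta$ to a stretching $\phi'$. By recursion it
extends uniquely to the formal composites, preserving compositions and
contraction cells and commuting with the maps to the strict $2$-categories.
The extension respects the final identification because $\phi'$ is tame. This
is the required universal property.
\end{proof}

Applying $J$ to the unit $X\to TX$ gives a stretching $FX=(PX\to TX)$. By the
universal properties of $J$ and $T$, the functor $F$ is left adjoint to the
functor sending a stretching $M\to S$ to the globular set $M$. Thus $P$ is a
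monad. We write $\gen{a}$ for the image of a cell $a$ under the unit $X\to PX$.

\begin{defn}
A \emph{Penon weak $2$-category}, or simply an \emph{algebra}, is a
$P$-algebra. We denote the action of every algebra $A$ by $\ev\colon PA\to A$.
\end{defn}

The comparison functor $K\colon\Qn\to P\Alg$ makes the magma of a stretching
into an algebra, with action given by the counit. In particular, $KFX$ is the
free algebra $PX$.

By the \emph{basic operations} we mean the three compositions and the formation
of identities on $0$-cells and on $1$-cells. In an algebra they are defined by
performing the operation on generators in $PA$ and evaluating. For example,
$b\circ a=\ev(\gen{b}\circ\gen{a})$ and $1_a=\ev(1_{\gen{a}})$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] For a stretching $\phi$, the basic operations of $K\phi$ are those
of $\phi$. Maps of algebras, and in particular the actions
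$\ev\colon PA\to A$, preserve the basic operations.
\item[(ii)] In any algebra, vertical composition is associative and unital,
and
\[
1_b*1_a=1_{b\circ a},\qquad
(\beta'\cdot\beta)*(\alpha'\cdot\alpha)=(\beta'*\alpha')\cdot(\beta*\alpha).
\]
Hence if $\alpha$ and $\beta$ are invertible, $\beta*\alpha$ has inverse
$\beta^{-1}*\alpha^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The action of $K\phi$ underlies a map of stretchings and sends $\gen{a}$ to
$a$, which gives the first statement. A map of algebras $g$ satisfies
$g\ev=\ev Pg$, where $Pg$ underlies a map of stretchings and sends $\gen{a}$ to
$\gen{ga}$. This gives the second.

(ii) In $PA$, the two sides of each law are parallel and have the same image in
$TA$, so they are equal by tameness. Take the instance of the law at
generators, and apply $\ev$.
\end{proof}

\section{The nerve of a Penon weak $2$-category}\label{sect:nerve}

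In this section we recall the Segal condition and the nerve, following
\cite[Sections~5.1 and 5.2]{Cot14}.

A \emph{$2$-precategory} is a presheaf on Simpson's quotient $\Theta^2$ of
$\Delta^2$. Equivalently, it is a bisimplicial set $N$ for which $N(0,-)$ is
constant. Restricting along the inclusions of pairs of consecutive elements, in
the first or the second variable, gives the \emph{Segal maps}
\begin{align*}
S_j&\colon N(j,-)\longrightarrow
N(1,-)\times_{N(0,-)}\dots\times_{N(0,-)}N(1,-)&&(j\text{ factors}),\\
S_{j,k}&\colon N(j,k)\longrightarrow
N(j,1)\times_{N(j,0)}\dots\times_{N(j,0)}N(j,1)&&(k\text{ factors}).
\end{align*}
When there are no factors, the Segal map is an identity.

\begin{defn}
A map $\psi\colon Y\to Z$ of simplicial sets is \emph{contractible} if it is
surjective in degree $0$ and the map
\begin{equation}\label{eq:ff}
Y_1\longrightarrow Y_0\times_{Z_0}Z_1\times_{Z_0}Y_0,\qquad
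y\longmapsto(sy,\psi y,ty),
\end{equation}
is a bijection. A $2$-precategory satisfies the \emph{Segal condition}, and is
called a \emph{Tamsamani--Simpson weak $2$-category}, if every $S_j$ is
contractible and every $S_{j,k}$ is a bijection.
\end{defn}

We now describe the algebras that represent the nerve. Let $X(j,k)$ be the
globular set with $0$-cells $a_0,\dots,a_j$ and, for $0\le u<j$, cells
\[
f^z_{u,u+1}\colon a_u\to a_{u+1}\quad(0\le z\le k),\qquad
\alpha^z_{u,u+1}\colon f^{z-1}_{u,u+1}\Rightarrow f^z_{u,u+1}\quad(1\le z\le k).
\]
This is a grid of $2$-cells, and we call $z$ the \emph{level} of
$f^z_{u,u+1}$. Let $R(j,k)$ be obtained by adding a $1$-cell
$f^z_{uv}\colon a_u\to a_v$ at each level $z$, for all $0\le u<v\le j$ with
$v-u\ge2$. We call these added cells \emph{long edges}. For $u<v$ we write
\[
c^z_{uv}=(\cdots(f^z_{v-1,v}\circ f^z_{v-2,v-1})\circ\cdots)\circ f^z_{u,u+1}.
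\]
For a long edge $e=f^z_{uv}$, we abbreviate this to $c_e$.

Extend the unit $X(j,k)\to TX(j,k)$ to a map $\theta\colon R(j,k)\to TX(j,k)$
by sending each long edge $e$ to the path underlying $c_e$. Put
\[
E(j,k)=J\theta=\bigl(Q(j,k)\to TX(j,k)\bigr),\qquad I(j,k)=KE(j,k).
\]
The non-empty hom-categories of $TX(j,k)$ are the posets $[k]^{v-u}$. By
tameness, therefore, $Q(j,k)$ has at most one $2$-cell with any given source
and target. For $y\le z$ there is a $2$-cell
\[
f^y_{uv}\Rightarrow c^y_{uv}\Rightarrow c^z_{uv}\Rightarrow f^z_{uv},
\]
in which the outer cells are contraction cells. The middle one is a horizontal
composite of vertical composites of $\alpha$'s, or an identity if $y=z$.

Given $(p,q)\colon(j,k)\to(l,m)$ in $\Delta^2$, define $R(j,k)\to Q(l,m)$ by
\[
a_u\longmapsto a_{p(u)},\qquad f^z_{uv}\longmapsto f^{q(z)}_{p(u)p(v)},
\]
where $f^z_{uu}$ means $1_{a_u}$. Each $2$-cell is sent to the unique $2$-cell
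between the images of its source and target. Together with the induced strict
$2$-functor $TX(j,k)\to TX(l,m)$, this is a map in $\Rn$. Its transpose is the
map of stretchings $E(p,q)$. Since maps between these stretchings are
determined by their values on the $a_u$ and $f^z_{uv}$, the construction is
functorial. Thus $I=KE$ is a functor, and $I(0,-)$ is constant.

\begin{defn}
The \emph{nerve} of an algebra $A$ is the $2$-precategory
$\nerve A(j,k)=P\Alg(I(j,k),A)$.
\end{defn}

\section{Proof of the Segal condition}\label{sect:Segal}

In this section we first show that maps of algebras can be conjugated. We use
this to describe the elements of the nerve, and then deduce the theorem.

\begin{defn}
Let $g\colon B\to A$ be a map of algebras. A \emph{multiplicative family} for
$g$ assigns to each $1$-cell $b$ of $B$ an invertible $2$-cell $\tau_b$ of $A$
with source $g(b)$, in such a way that
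\[
\tau_{1_x}=1_{1_{g(x)}},\qquad \tau_{b'\circ b}=\tau_{b'}*\tau_b.
\]
The \emph{conjugate} $g^\tau\colon B\to A$ is the globular map given on a
$0$-cell $x$, a $1$-cell $b$ and a $2$-cell $\beta\colon b\Rightarrow b'$ by
\[
g^\tau(x)=g(x),\qquad g^\tau(b)=t(\tau_b),\qquad
g^\tau(\beta)=\tau_{b'}\cdot g(\beta)\cdot\tau_b^{-1}.
\]
\end{defn}

\begin{lemma}\label{lem:conj}
The conjugate $g^\tau$ is a map of algebras.
\end{lemma}

\begin{proof}
Write $h=g^\tau$. Taking targets in the two equations for $\tau$ shows that $h$
preserves identity $1$-cells and $\circ$. By Lemma~\ref{lem:basic}(ii) and the
second equation, $h$ also preserves identity $2$-cells, $\cdot$ and $*$. So the
two maps
\[
h\ev,\ \ev Ph\colon PB\longrightarrow A
\]
preserve the basic operations, and they agree on generators. By
Lemma~\ref{lem:free} they agree on $0$-cells and $1$-cells, and it remains only
to compare them on a contraction $2$-cell $[w,w']$.

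For a $1$-cell $w$ of $PB$, define a $2$-cell
$\hat\tau_w\colon Pg(w)\Rightarrow Ph(w)$ of $PA$ recursively by
\[
\hat\tau_{\gen{b}}=\gen{\tau_b},\qquad
\hat\tau_{1_x}=1_{1_{g(x)}},\qquad
\hat\tau_{w_2\circ w_1}=\hat\tau_{w_2}*\hat\tau_{w_1}.
\]
Since $\tau$ is multiplicative, $\ev\hat\tau_w=\tau_{\ev w}$. If $w$ lies over
the path $(b_1,\dots,b_m)$ in $TB$, then $\hat\tau_w$ lies over the horizontal
composite of the generators $\tau_{b_1},\dots,\tau_{b_m}$ in $TA$, which is an
identity if $m=0$.

When $[w,w']$ is defined, $w$ and $w'$ lie over the same path. Hence
$\hat\tau_w$ and $\hat\tau_{w'}$ have the same image in $TA$. The contraction
cells $Pg[w,w']$ and $Ph[w,w']$ lie over identities, so tameness gives
\[
Ph[w,w']\cdot\hat\tau_w=\hat\tau_{w'}\cdot Pg[w,w'].
\]
Applying $\ev$ and using $\ev Pg=g\ev$, we obtain
\[
\ev Ph[w,w']=\tau_{\ev w'}\cdot g(\ev[w,w'])\cdot\tau_{\ev w}^{-1}
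=h(\ev[w,w']).\qedhere
\]
\end{proof}

For a globular map $\xi\colon X(j,k)\to A$ into an algebra, we write
$\bar\xi\colon PX(j,k)\to A$ for its unique extension to a map of algebras.

\begin{defn}
A \emph{$(j,k)$-labelling} in $A$ is a pair $(\xi,\sigma)$, where
$\xi\colon X(j,k)\to A$ is a globular map and $\sigma$ assigns to each long
edge $e$ an invertible $2$-cell $\sigma_e$ of $A$ with source $\bar\xi(c_e)$.
\end{defn}

For example, a $(3,0)$-labelling consists of composable $1$-cells
$b_1,b_2,b_3$ and three arbitrary invertible $2$-cells, with sources
\[
b_2\circ b_1,\qquad b_3\circ b_2,\qquad (b_3\circ b_2)\circ b_1.
\]
These replace the four triangles and one equation in the usual description of
a $3$-simplex.

\begin{prop}\label{prop:labels}
For every algebra $A$, there is a bijection from $\nerve A(j,k)$ to the set of
$(j,k)$-labellings in $A$, given by
\[
h\longmapsto(\xi,\sigma),\qquad \xi=h|_{X(j,k)},\quad\sigma_e=h[c_e,e].
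\]
\end{prop}

\begin{proof}
We omit $(j,k)$ from the notation. The inclusion $X\subseteq R$ induces a map
of stretchings $d\colon FX\to E$. The map $R\to PX$ that is the unit on $X$ and
sends each long edge $e$ to $c_e$ induces a map of stretchings
$r\colon E\to FX$. Both lie over the identity of $TX$, and $rd=1$ because this
holds on $X$. We may therefore regard $PX$ as a subalgebra of $I$, and $r$ as a
map of algebras retracting $I$ onto it. The $1$-cells of $PX$ are the formal
composites that contain no long edge.

For each $1$-cell $b$ of $Q$, the cells $r(b)$ and $b$ are parallel and have
the same image in $TX$. So we have a contraction cell
\[
\kappa_b=[r(b),b].
\]
It is an identity if $b$ lies in $PX$, and $\kappa_e=[c_e,e]$ for a long edge
$e$. By tameness, $\kappa_b$ has inverse $[b,r(b)]$, and
\begin{equation}\label{eq:kappa}
\kappa_{b'\circ b}=\kappa_{b'}*\kappa_b,\qquad
\beta=\kappa_{b'}\cdot r(\beta)\cdot\kappa_b^{-1}
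\quad\text{for }\beta\colon b\Rightarrow b'.
\end{equation}
In particular $h[c_e,e]$ is invertible for any map of algebras $h\colon I\to A$,
so the pair in the statement is a labelling.

Now fix a labelling $(\xi,\sigma)$. By Lemma~\ref{lem:free}, the $1$-cells of
$Q$ are formal composites of $1$-cells of $R$ and identities. Hence recursion
defines a unique multiplicative family $\tau$ for $\bar\xi r\colon I\to A$ such
that
\begin{equation}\label{eq:tau}
\tau_f=1_{\xi(f)}\ \text{ for each $1$-cell $f$ of $X$},\qquad
\tau_e=\sigma_e\ \text{ for each long edge $e$}.
\end{equation}
We show that $(\bar\xi r)^\tau$ is the one and only map of algebras with
labelling $(\xi,\sigma)$.

It is a map of algebras by Lemma~\ref{lem:conj}. If $b$ lies in $PX$, then
$\tau_b$ is a horizontal composite of identities, and so is an identity. Thus
$(\bar\xi r)^\tau$ agrees with $\bar\xi$ on $PX$. Moreover
$r(\kappa_e)=[c_e,c_e]$ is an identity, so
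\[
(\bar\xi r)^\tau(\kappa_e)
=\tau_e\cdot\bar\xi r(\kappa_e)\cdot\tau_{c_e}^{-1}=\sigma_e.
\]
Hence its labelling is $(\xi,\sigma)$.

Conversely, suppose that $h$ has labelling $(\xi,\sigma)$. Then
$h|_{PX}=\bar\xi$, so $hr=\bar\xi r$. The cells $h(\kappa_b)$ form a
multiplicative family for $\bar\xi r$ satisfying \eqref{eq:tau}, so
$h(\kappa_b)=\tau_b$ for all $b$. Taking targets shows that $h$ agrees with
$(\bar\xi r)^\tau$ on $1$-cells, and applying $h$ to the second equation in
\eqref{eq:kappa} shows that they agree on $2$-cells. Both agree with $\xi$ on
$0$-cells, so $h=(\bar\xi r)^\tau$.
\end{proof}

We can now prove Cottrell's theorem.

\begin{thm}
The nerve of every Penon weak $2$-category $A$ is a Tamsamani--Simpson weak
$2$-category.
\end{thm}

\begin{proof}
We identify the elements of $\nerve A$ with labellings, using
Proposition~\ref{prop:labels}. The Segal condition involves only those maps
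$(p,q)$ in which $p$ and $q$ are inclusions of intervals. For these, $E(p,q)$
shifts the indices of the generating cells. Being a map of stretchings, it also
shifts the indices of the cells $[c^z_{uv},f^z_{uv}]$. So $\nerve A(p,q)$
restricts a labelling to the corresponding part of the grid.

First consider $S_{j,k}$. The grid $X(j,k)$ consists of $k$ strips $X(j,1)$,
glued along copies of $X(j,0)$. Each long edge $e$ belongs to a single level,
and the condition on $\sigma_e$ refers only to that level. A $(j,k)$-labelling
is therefore the same as a sequence of $k$ labellings of strips that agree on
their common levels. Thus $S_{j,k}$ is a bijection.

Now consider $S_j$. The grid $X(j,k)$ also consists of $j$ columns $X(1,k)$,
glued along $0$-cells, and a column has no long edges. So in degree $k$ the
target of $S_j$ is the set of globular maps $X(j,k)\to A$, and
\[
S_j(\xi,\sigma)=\xi.
\]
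This is surjective in degree $0$, since each $\sigma_e$ can be taken to be an
identity. In degree $1$, a labelling is a triple $(\xi,\sigma^0,\sigma^1)$,
where $\sigma^z$ is the part of $\sigma$ at level $z$. Writing $\xi^z$ for the
restriction of $\xi$ to level $z$, the map \eqref{eq:ff} becomes
\[
(\xi,\sigma^0,\sigma^1)\longmapsto
\bigl((\xi^0,\sigma^0),\ \xi,\ (\xi^1,\sigma^1)\bigr).
\]
This is a bijection, because the only condition on $\sigma^z$, on either side,
is that $(\xi^z,\sigma^z)$ be a $(j,0)$-labelling. Thus $S_j$ is contractible.
\end{proof}

\section{Further directions}\label{sect:further}

Cottrell conjectures that the theorem holds for all $n$
\cite[Conjecture~6.2.1]{Cot14}, and we make no claim about the case $n>2$. The
equations between $2$-cells used above come from tameness. In higher dimensions
they would hold only up to contraction cells, so conjugation would no longer
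give a strict map of algebras by the same formula. An extension of this method
would need a substitute for Lemma~\ref{lem:conj} in which the cells $\tau_b$
are coherent equivalences.

\end{document}
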